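\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Endomorphisms of Hodge structures of type $(n,0,\ldots,0,n)$\\
by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

The endomorphism algebras of complex abelian varieties were classified by
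Albert \cite{Albert} and Shimura \cite[Theorem 5]{Shimura}. Totaro extended
the classification to polarizable $\Q$-Hodge structures of type
$(n,0,\ldots,0,n)$ and any positive weight \cite[Theorem 3.1]{Totaro}.
A division algebra with positive involution occurs if it satisfies two
divisibility conditions, apart from a short list of cases in which further
endomorphisms can be forced.

We prove Totaro's theorem by linear algebra, treating odd and even weights
together. A Hodge structure of this type is a complex structure $J$. The
tangent space $P$ to its deformations consists of operators which anticommute
with $J$. We compute the \emph{associative} algebra generated by $J$ and $P$
at one real place. The answer depends on the number of complex moduli there:
it is $\CC$ if there are none, a quaternion algebra if there is one, and the
whole commutant of the given algebra if there are two or more. The first two
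possibilities account for all the exceptional cases.

The proof in \cite{Totaro} quotes Shimura's theorem in odd weight. In even
weight it finds the generic Hodge group, adapting an argument of
Green, Griffiths and Kerr \cite[Proposition VI.A.5]{GGK}. That uses the Zariski
density of rational points, the normal subgroups and exceptional isomorphisms
of classical groups over number fields, and facts about CM points, and it goes
through Albert's types and the exceptions one at a time. We use none of these
results. Our tools are the elementary theory of simple algebras with involution,
Galois descent for vector spaces, and Baire's theorem. We do not obtain the
generic Hodge groups, which are a by-product of Totaro's proof.

Several ingredients are old. Studying a Riemann matrix through the smallest
rational algebra whose real span contains it goes back to Weyl \cite{Weyl};
see \cite{Gerritzen, AT} for later treatments of Riemann matrices.
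Bounding generic endomorphisms by differentiating along a family is also a
familiar idea; a recent instance is \cite[section 19.7]{Jafari}. Our proof
includes short derivations of two known decompositions of algebras, one
due to Albert \cite[Proposition 2.22]{KMRT} and one to Knus, Parimala and
Sridharan \cite[Corollary 15.12]{KMRT}. Totaro also uses the second. The
simplification comes from Lemmas \ref{local} and \ref{global}, which take the
place of the theory of algebraic groups.

We label the cases as in the February 2014 version of \cite{Totaro}. We include
case (g$'$), which appears there only in the proof, and which is part of the
theorem as quoted in \cite[section 3]{Flapan}. Two points in the odd weight
statement of that version need correction. The $2^g$ components in case (b) are
those of a variety of isotropic subspaces, and only one of them contains
polarized Hodge structures. Also, the quaternion algebra in cases (b) and (d)
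can be split, and then the simplicity asserted there fails.
Remark \ref{odd} gives examples and says exactly when this happens.

\section{Notation}
\label{notation}

Fix a weight $w\geq 1$ and a $\Q$-vector space $V$ of dimension $2n>0$.
A Hodge structure of type $(n,0,\ldots,0,n)$ on $V$ is a decomposition
$V_{\CC}=V^{w,0}\oplus V^{0,w}$ into conjugate subspaces. We record it by the
operator $J$ on $V_{\R}$ which acts as $i$ on $V^{w,0}$ and as $-i$ on
$V^{0,w}$. Every real operator with $J^2=-1$ arises in this way. The
endomorphisms of the Hodge structure are the elements of $\End_{\Q}(V)$ which
commute with $J$.

Up to a sign depending only on $w$, a \emph{polarization} is a
$(-1)^w$-symmetric rational form $\langle,\rangle$ such that
$\langle Jx,y\rangle=-\langle x,Jy\rangle$ and the symmetric form
$$(x,y)_J=\begin{cases}\langle x,y\rangle & \text{for $w$ even,}\\
\langle x,Jy\rangle & \text{for $w$ odd}\end{cases}$$
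is positive definite. Polarizable Hodge structures are semisimple. So such a
structure is simple exactly when its endomorphism algebra is a division algebra.
Taking adjoints gives an involution on that algebra which is \emph{positive}:
$\tr(a\bar a)>0$ for $a\neq 0$, where $\tr$ is the trace to $\Q$.

A polarizable Hodge structure is of \emph{CM type} if its Mumford--Tate group
is commutative. This group is the $\Q$-Zariski closure of the set of invertible
operators $(a+bJ)^w$ with $a,b\in\R$. So it is commutative whenever
$J\in K_{\R}$ for a field $K\subset\End_{\Q}(V)$.

Let $L$ be a finite-dimensional division algebra over $\Q$ with positive
involution. Let $F_0$ be its center and $F\subset F_0$ the fixed field, which is
totally real. Put $g=[F:\Q]$ and $q^2=[L:F_0]$. For an $F$-vector space $U$ and
an embedding $\nu\colon F\to\R$, write $U_\nu=U\otimes_{F,\nu}\R$, so that
$U_{\R}=\bigoplus_\nu U_\nu$. By Albert's classification
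\cite[section 21]{Mumford}, $L$ has Type I, II, III or IV, meaning that all the
$L_\nu$ are isomorphic to $\R$, $M_2(\R)$, $\HH$ or $M_q(\CC)$, respectively.
In Type IV, $F_0$ is a CM field, and otherwise $F_0=F$. Any positive involution
on a matrix algebra over $\R$, $\CC$ or $\HH$ is conjugate, under an inner
automorphism, to the conjugate transpose \cite[section 2]{Kottwitz}.

Suppose that $V=L^m$, so that $2n=m[L:\Q]$. The algebra
$B=\End_L(V)\cong M_m(L^{\op})$ is central simple of degree
$$k=mq$$
over $F_0$, and its commutant in $\End_{\Q}(V)$ is $L$. A rational form
$\langle,\rangle$ on $V$ is \emph{$L$-invariant} if
$\langle ax,y\rangle=\langle x,\bar ay\rangle$ for $a\in L$. Call it
\emph{admissible} if it is also symmetric and positive definite (for $w$ even),
or alternating and nondegenerate (for $w$ odd). An admissible form gives an
adjoint involution $x\mapsto\bar x$ on $B$. We say that $x$ is \emph{skew} if
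$\bar x=-x$. The $L$-invariant Hodge structures polarized by the form make up
the domain
$$D=\{J\in B_{\R}: J^2=-1,\ \bar J=-J,\ (,)_J\text{ is positive definite}\}.$$
The map $J\mapsto V^{w,0}$ embeds $D$ in the variety $\check D$ of $L$-stable
isotropic $n$-dimensional subspaces of $V_{\CC}$. For $w$ even we have
$D=\check D$, since an isotropic subspace for a definite form meets its
conjugate in zero.

In Types I to III, the form is the trace of an $F$-bilinear form with the same
symmetry, and $\End_F(V)=L\otimes_FB$. Thus
\begin{equation}
\label{tensor}
V\otimes_{F,\nu}\CC=\chi_\nu\otimes E_\nu,\qquad
L_\nu\otimes_{\R}\CC=\End(\chi_\nu),\qquad
B_\nu\otimes_{\R}\CC=\End(E_\nu).
\end{equation}
A linear involution of a complex matrix algebra is adjoint to a symmetric or
alternating form, unique up to a scalar. Hence the form on
$\chi_\nu\otimes E_\nu$ is a product of forms on the two factors. The form on
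$\chi_\nu$ is symmetric in Types I and II and alternating in Type III. We call
$B$ \emph{orthogonal} if the form on $E_\nu$ is symmetric, \emph{symplectic} if
it is alternating, and \emph{unitary} in Type IV. This gives the following table.
\begin{center}
\begin{tabular}{l|ccc}
 & orthogonal & symplectic & unitary\\ \hline
$w$ odd & III & I, II & IV\\
$w$ even & I, II & III & IV
\end{tabular}
\end{center}
For $B$ orthogonal of degree 4, the \emph{discriminant}
$\disc(B)\in F^*/(F^*)^2$ is the class of the reduced norm of any invertible
skew element. In Type I it equals the discriminant of the $F$-bilinear form on
$V$ \cite[section 7]{KMRT}.

In Type IV, extend each $\nu$ to an embedding $F_0\to\CC$, and let $\chi_\nu$ be
the corresponding simple $L_{\CC}$-module. Let $r_\nu$ and $s_\nu$ be the
multiplicities of $\chi_\nu$ and $\overline{\chi_\nu}$ in $V^{w,0}$.
Equivalently, the component $J_\nu\in B_\nu\cong M_k(\CC)$ of $J$ has
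eigenvalues $i$ and $-i$ with multiplicities $r_\nu$ and $s_\nu$. These numbers
are locally constant in $J$, and $r_\nu+s_\nu=k$.

\section{Polarizations}

\begin{lemma}
\label{exist}
Let $V=L^m$, and suppose that $g$ divides $n$.
\begin{enumerate}
\item[(1)] Admissible forms exist, and $D$ is nonempty for each of them. In
Type IV, any nonnegative integers with $r_\nu+s_\nu=k$ occur for some admissible
form and some $J\in D$.
\item[(2)] Every polarizable $L$-invariant Hodge structure of type
$(n,0,\ldots,0,n)$ on $V$ lies in $D$ for some admissible form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(,)$ be any positive definite symmetric $L$-invariant form, for example
$\sum_j\tr(x_j\overline{y_j})$. Its adjoint involution $\dagger$ on $B$ is
positive. So $B_\nu$ is $M_k(\R)$, $M_m(\HH)$ or $M_k(\CC)$, with the conjugate
transpose. In the first case $k$ is even; in Type I this is the hypothesis
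$g\mid n$. Take $J_\nu$ to be, respectively,
$$\begin{pmatrix}0&-1_{k/2}\\1_{k/2}&0\end{pmatrix},\qquad i\,1_m,\qquad
\diag(i\,1_{r_\nu},-i\,1_{s_\nu}).$$
Then $J^2=-1$ and $J^\dagger=-J$, which settles even weight.

In odd weight, the admissible forms are $\langle x,y\rangle=(\beta x,y)$ with
$\beta\in B$ invertible and $\beta^\dagger=-\beta$. Let $|\beta|\in B_{\R}$ be
the positive square root of $-\beta^2$, and put $J'=\beta|\beta|^{-1}$. Then
$J'$ has square $-1$, commutes with $\beta$, and satisfies $(J')^\dagger=-J'$
and $\langle x,J'y\rangle=(x,|\beta|y)$. So $J'\in D$. We can choose a rational
$\beta$ as close as we like to the $J$ above. Then $J'$ is close to $J$ and has
the same multiplicities.

(2) This is the averaging argument of \cite[Lemma 2.1]{Totaro}, which works for
any $L$. The map $x\mapsto(a\mapsto ax)$ is an $L$-linear embedding of Hodge
structures $V\to\Hom_{\Q}(L,V)=L^\vee\otimes_{\Q}V$, where $L$ acts on the factor
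$L^\vee\cong L$. Tensor the trace form on $L$ with a polarization of $V$, and
restrict the result to $V$.
\end{proof}

\section{Tangent spaces}

Fix an admissible form, a connected component $D^0$ of $D$, and a point
$J\in D^0$. Define
$$P=\{x\in B_{\R}:\bar x=-x,\ xJ=-Jx\}=\bigoplus_\nu P_\nu,$$
where $P_\nu=P\cap B_\nu$. Let $C$ be the smallest $\Q$-subalgebra of $B$ such
that $C_{\R}$ contains $J$ and $P$. It exists because extension of scalars
commutes with intersections. Put $A=\End_C(V)$.

A statement holds at a \emph{very general} point of $D^0$ if it holds outside
countably many nowhere dense closed analytic subsets. Such points exist by
Baire's theorem.

\begin{lemma}
\label{generic}
The endomorphism algebra contains $A$ at every point of $D^0$, and it equals
$A$ at a very general point.
\end{lemma}

\begin{proof}
For small $x\in P$, the element $Je^x$ is skew, has square $-1$, and satisfies
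the open condition of positivity. So it lies in $D$. Conversely, let $J'\in D$
be close to $J$. Then $u=J^{-1}J'$ satisfies $\bar u=u^{-1}=JuJ^{-1}$, and so
$\log u\in P$. Thus $x\mapsto Je^x$ is a chart at $J$. The same holds at every
point, so $D$ is a real analytic submanifold of $B_{\R}$.

For $a\in\End_{\Q}(V)$, the analytic function $J'\mapsto aJ'-J'a$ on $D^0$
either has a nowhere dense zero set or vanishes identically. By the chart, it
vanishes identically exactly when $a$ commutes with $J$ and $P$. Since the
centralizer of $a$ in $B$ is a $\Q$-subalgebra, this means that $a$ commutes
with $C$. There are only countably many $a$, and the lemma follows.
\end{proof}

Let $S_\nu$ be the $\R$-subalgebra of $B_\nu$ generated by $J_\nu$ and $P_\nu$.
Write $1_\nu$ for the identity element of $B_\nu$, and put
$d_\nu=\frac12\dim_{\R}P_\nu$.

\begin{lemma}
\label{local}
We have
$$d_\nu=\begin{cases}
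r(r-1)/2 &\text{if $B$ is orthogonal, where $k=2r$,}\\
r(r+1)/2 &\text{if $B$ is symplectic, where $k=2r$,}\\
r_\nu s_\nu &\text{if $B$ is unitary.}
\end{cases}$$
If $d_\nu=0$, then $S_\nu\cong\CC$. If $d_\nu=1$, then $S_\nu\cong\HH$ for $w$
even and $S_\nu\cong M_2(\R)$ for $w$ odd, and its pure quaternions are skew.
If $d_\nu\geq 2$, then $S_\nu=B_\nu$. Whenever $d_\nu>0$, the element $1_\nu$ is
a linear combination of nonempty products of elements of $P_\nu$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is orthogonal or symplectic. The two eigenspaces of
$J_\nu$ on $E_\nu$ are isotropic, and hence dual to each other. In dual bases,
$P_\nu\otimes\CC$ consists of the matrices
\begin{equation}
\label{block}
y=\begin{pmatrix}0&b\\c&0\end{pmatrix}
\end{equation}
whose $r\times r$ blocks $b,c$ are alternating (if $B$ is orthogonal) or
symmetric (if $B$ is symplectic). If $B$ is unitary, then
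$B_\nu\otimes_{\R}\CC=M_k(\CC)\times M_k(\CC)^{\op}$, with the involution
exchanging the factors. After diagonalizing $J_\nu$, we find that
$P_\nu\otimes\CC$ consists of the pairs $(y,-y)$, with $y$ as in \eqref{block}
and $b,c$ arbitrary of sizes $r_\nu\times s_\nu$ and $s_\nu\times r_\nu$. This
gives the formula for $d_\nu$. If $d_\nu=0$, then $S_\nu=\R[J_\nu]\cong\CC$.

Let $d_\nu=1$, and take $x\neq 0$ in $P_\nu$. Then $x,J_\nu x$ is a basis of
$P_\nu$. The blocks $b,c$ are scalars or alternating $2\times2$ matrices, so
$x^2=\lambda 1_\nu$ for some $\lambda\in\R$. With respect to the positive
definite form $(,)_J$, the operator $x$ is skew-adjoint for $w$ even and
self-adjoint for $w$ odd. So $\lambda<0$ or $\lambda>0$, respectively, and
$S_\nu$ is the quaternion algebra $(-1,\lambda)_{\R}$ with standard basis
$1_\nu,J_\nu,x,J_\nu x$.

Let $d_\nu\geq2$, and let $R$ be the span of the nonempty products of elements
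of $P_\nu\otimes\CC$. We show that $R=B_\nu\otimes_{\R}\CC$. Write $e_{hl}$ for
the matrix units. For distinct indices,
$$e_{hl}=(e_{hj}-e_{jh})(e_{jl}-e_{lj}),\qquad e_{hl}=e_{hh}(e_{hl}+e_{lh}).$$
In the orthogonal case $r\geq3$, and in the symplectic case $r\geq2$. So in both
cases the products $bc$ generate $M_r(\CC)$. Since $b$ and $c$ vary
independently, $R$ contains both diagonal blocks. Multiplying a nonzero $b$ or
$c$ on both sides by these gives the two other blocks.

In the unitary case, $R$ contains $f_{hj}=(e_{hj},-e_{hj})$ whenever $h$ and $j$
belong to different blocks. These $e_{hj}$ generate $M_k(\CC)$, so $R$ maps onto
each factor. Since $r_\nu s_\nu\geq2$, we can take $h\neq l$ in one block and
$j$ in the other. Then $f_{hj}f_{jl}=(e_{hl},0)$. So $R$ meets the first factor
in a nonzero two-sided ideal. Therefore it contains the first factor, and hence
both.
\end{proof}

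\begin{lemma}
\label{global}
If $P\neq0$, then $C$ is the smallest $F$-subalgebra of $B$ such that
$C_\nu\supset S_\nu$ for all $\nu$.
\end{lemma}

\begin{proof}
It is enough to show that $F\subset C$. Choose $\nu$ with $P_\nu\neq0$. By
Lemma \ref{local}, $1_\nu$ lies in $C_{\R}\cap F_{\R}=(C\cap F)_{\R}$. If the
field $C\cap F$ were smaller than $F$, some embedding $\mu\neq\nu$ of $F$ would
agree with $\nu$ on it. Every element of $(C\cap F)_{\R}$ would then have equal
coordinates at $\mu$ and $\nu$. This fails for $1_\nu$.
\end{proof}

In particular, when $P\neq 0$, an $F$-subspace $U\subset B$ lies in $C$ as soon
as $U_\nu\subset S_\nu$ for a single $\nu$.

\section{Endomorphism algebras}

In the theorem, an unprimed label refers to odd weight and a primed label to
even weight. The \emph{generic} endomorphism algebra is the one at a very
general point of $D^0$.

\begin{theorem}[Shimura, Totaro]
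\label{main}
If $L$ is the endomorphism algebra of a simple polarizable $\Q$-Hodge structure
of weight $w\geq1$ and type $(n,0,\ldots,0,n)$, then $[L:\Q]\mid 2n$ and
$[F:\Q]\mid n$.

Conversely, let $L$ be a division algebra with positive involution which
satisfies these conditions. Then $V=L^m$ has admissible forms, each with
nonempty domain $D$, and in Type IV all multiplicities with $r_\nu+s_\nu=mq$
occur. For any admissible form and any component $D^0$ of $D$, a very general
Hodge structure in $D^0$ is simple with endomorphism algebra $L$, outside the
following cases.
\begin{description}
\item[\rm(a), (a$'$)] Type III, respectively II, with $m=1$. Then
$V\cong W^{\oplus2}$, where $W$ has endomorphisms by a CM quadratic extension
$K$ of $F$ and $\dim_KW=1$.

\item[\rm(b), (b$'$)] Type III, respectively II, with $m=2$ and $\disc(B)=1$.
Then $\check D$ has $2^g$ components, of which two are special. If $D^0$ lies in
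a special one, then $V\cong W^{\oplus2}$, and the generic endomorphism algebra
of $W$ is a quaternion algebra $Q$ over $F$. Otherwise the generic endomorphism
algebra of $V$ is $L$.

\item[\rm(c), (c$'$)] Type IV with $\sum_\nu r_\nu s_\nu=0$. Then
$V\cong W^{\oplus mq^2}$, where $W$ has endomorphisms by $F_0$ and
$\dim_{F_0}W=1$.

\item[\rm(d), (d$'$)] Type IV with $m=2$, $q=1$ and all $r_\nu=s_\nu=1$. Then the
generic endomorphism algebra of $V$ is a quaternion algebra $Q$ over $F$.

\item[\rm(e), (e$'$)] Type IV with $m=1$, $q=2$ and all $r_\nu=s_\nu=1$. Then
$V\cong W^{\oplus2}$, and the generic endomorphism algebra of $W$ is a
quaternion algebra $Q$ over $F$.

\item[\rm(f$\,'$)] Type I with $m=2$. Then $V$ has endomorphisms by a CM quadratic
extension $K$ of $F$, and $\dim_KV=1$.

\item[\rm(g$'$)] Type I with $m=4$ and $\disc(B)=1$. Then $D$ has $2^g$
components. The generic endomorphism algebra is a quaternion algebra $Q$ over
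$F$ on two of them, and it is $L$ on the others. This case can be avoided by
changing the form.
\end{description}
In cases {\rm(a), (a$'$), (c), (c$'$)} and {\rm(f$\,'$)}, $V$ is of CM type.
For $w$ even, $Q$ is a division algebra of Type III. For $w$ odd, $Q$ is a
division algebra of Type II, except that it may be $M_2(F)$ in cases {\rm(b)}
and {\rm(d)}. Whenever $Q$ is a division algebra, the Hodge structure with
endomorphism algebra $Q$ is simple.
\end{theorem}

\begin{proof}
The first divisibility holds because $V$ is a vector space over $L$. The second
holds because $V_\nu$ has real dimension $2n/g$ and carries the complex
structure $J_\nu$. The existence of forms and multiplicities is
Lemma \ref{exist}.

By Lemma \ref{generic}, it remains to understand $C$. If $C=B$, then $A=L$, and
a very general $V$ is simple. By Lemmas \ref{local} and \ref{global}, this
happens if some $d_\nu\geq2$. It also happens if $B$ is symplectic of degree 2,
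since then $S_\nu$ and $B_\nu$ both have dimension 4. The formula for $d_\nu$
leaves three possibilities.

\medskip
\emph{First, suppose that $P=0$.} Then $D^0=\{J\}$. Either $B$ is orthogonal of
degree 2, which gives (a), (a$'$) and (f$\,'$), or we are in case (c) or
(c$'$). In the orthogonal case, the skew elements of $B$ form a line $F\alpha$.
Put $K=F[\alpha]$. Then $K_\nu=\R[J_\nu]\cong\CC$ for all $\nu$, so $K$ is a CM
quadratic extension of $F$. In the unitary case $J$ is central, and we put
$K=F_0$. Either way $J\in K_{\R}$, so $V$ is of CM type. Let $W$ be $K$ with the
complex structure given by multiplication by $J$. A $K$-basis of $V$ identifies
the Hodge structure $V$ with $W^{\oplus t}$, where $t=\frac12\dim_FV$. This
number is 2 in (a) and (a$'$), 1 in (f$\,'$), and $mq^2$ in (c) and (c$'$).

\medskip
\emph{Second, suppose that $B$ is unitary of degree $2$ and $P\neq0$.} Thus
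$(m,q)$ is $(2,1)$ or $(1,2)$. The given involution commutes with the quaternion
conjugation $x\mapsto\Trd(x)-x$. Their composite is an automorphism of $B$ of
order 2 which is nontrivial on $F_0$. Its fixed algebra $Q$ is therefore a
quaternion algebra over $F$, and
$$B=Q\otimes_FF_0.$$
A skew element of $B_\nu$ lies in $Q_\nu$ exactly when its reduced trace is
zero. If $r_\nu=s_\nu=1$, this holds for $J_\nu$ and $P_\nu$, so $S_\nu=Q_\nu$
by dimension. Otherwise $J_\nu$ is central and $S_\nu=(F_0)_\nu$. The first
alternative occurs at some place, because $P\neq 0$. By Lemma \ref{global},
$C=Q$ if it occurs at every place, and $C=B$ if not. This gives the conditions
in (d), (d$'$), (e) and (e$'$).

\medskip
\emph{Third, suppose that $B$ is orthogonal of degree $4$.} Then all $d_\nu=1$.
Fix $\nu$, and use it to view $F$ as a subfield of $\CC$. Nondegenerate
symmetric forms on $\CC^4$ are all isomorphic, so we may take
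$E_\nu=\CC^2\otimes\CC^2$ with the product of two alternating forms. Then
$B\otimes_F\CC=H_1\otimes H_2$, where each $H_j$ is $M_2(\CC)$ with quaternion
conjugation. The skew elements are the sums $x=y+z$ with $y\in H_1$ and
$z\in H_2$ of trace zero. Here $y^2$ and $z^2$ are scalars, and $x$ has
eigenvalues $\pm\sqrt{y^2}\pm\sqrt{z^2}$. So
\begin{equation}
\label{square}
x^2=y^2+z^2+2\,y\otimes z,\qquad \Nrd(x)=(y^2-z^2)^2.
\end{equation}
By the first formula, the skew elements with scalar square form the union of the
two subspaces $z=0$ and $y=0$. The pure quaternions of $S_\nu\otimes\CC$ must
fill one of these, so $S_\nu\otimes\CC$ is $H_1$ or $H_2$. The group
$G=\Aut(\CC/F)$ preserves the union, so it permutes $H_1$ and $H_2$.

Take an invertible skew element $x=y+z$ of $B$ itself. An element of $G$ fixes
$x$. So it either preserves each $H_j$ and fixes $y$ and $z$, or exchanges the
$H_j$ and exchanges $y$ and $z$. Accordingly it fixes or negates the nonzero
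number $y^2-z^2$. By the second formula in \eqref{square}, $G$ preserves each
$H_j$ if and only if $\disc(B)=1$.

If $\disc(B)\neq1$, the $G$-stable algebra $C\otimes_F\CC$ contains one $H_j$ and
hence both. So $C=B$. In Type I we can always arrange this, by using the trace of
the form $\diag(1,1,1,p)$ for a prime $p$ which is not a square in $F$.

If $\disc(B)=1$, we are in case (b), (b$'$) or (g$'$). By Galois descent, the
$H_j$ come from quaternion algebras $Q_j$ over $F$, on which the involution is
quaternion conjugation, and
$$B=Q_1\otimes_FQ_2.$$
Applying \eqref{square} at each place gives $S_\nu=(Q_{\epsilon(\nu)})_\nu$ for
some $\epsilon(\nu)\in\{1,2\}$. By Lemma \ref{global}, $C=Q_j$ if $\epsilon$ is
constant with value $j$, and $C=B$ otherwise.

The function $\epsilon$ records a component of $\check D$. Indeed, by
\eqref{tensor}, a point of $\check D$ is a choice of an isotropic plane in each
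$E_\nu$. These planes are $\ell\otimes\CC^2$ and $\CC^2\otimes\ell$, for lines
$\ell\subset\CC^2$. Thus $\check D=(\PP^1\sqcup\PP^1)^g$. The $i$-eigenspace of
$J_\nu$ belongs to the first family if $\epsilon(\nu)=1$ and to the second if
$\epsilon(\nu)=2$. The two special components are those with $\epsilon$ constant.

\medskip
To finish, consider all the cases in which we found $C$ to be a quaternion
algebra $Q$ smaller than $B$. In each of them $Q_\nu=S_\nu$ for all $\nu$. By
Lemma \ref{local}, $Q$ is totally definite for $w$ even and totally indefinite
for $w$ odd. In case (e) it is a division algebra, since it lies in
$B\cong L^{\op}$. A $Q$-module is determined by its dimension, so $V\cong Q^t$
with $t=\frac14\dim_FV$. Hence
$$A\cong M_t(Q^{\op})\cong M_t(Q).$$
Here $t=1$ in (d), (d$'$) and (g$'$), and $t=2$ in (b), (b$'$), (e) and (e$'$).
The matrix units of $A$ give a decomposition $V\cong W^{\oplus t}$ at every
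point of $D^0$. At a very general point, $W$ has endomorphism algebra $Q$.
\end{proof}

\begin{remark}
\label{odd}
We justify the two corrections in odd weight. In case (b),
$(Q_1)_\nu\otimes(Q_2)_\nu\cong M_2(\HH)$, so exactly one factor is split. That
factor is $S_\nu$, by Lemma \ref{local}. Thus the form determines $\epsilon$, and
$D$ lies in a single component of $\check D$. This component is special exactly
when one $Q_j$ is totally indefinite, and then the other is totally definite.

Next, in cases (b) and (d), $Q$ is split if and only if $V$ contains an isotropic
$L$-line. If $Q$ is split, a rank one idempotent $e\in Q$ satisfies $\bar ee=0$,
so $eV$ is such a line. Conversely, let $e\in B$ be a projection onto an
isotropic $L$-line $U$. Since $U^\perp=U$, the element $1-\bar e$ is also a
projection onto $U$, and so is the average of the two. It follows that
$x=e-\bar e$ is skew, with square 1 and reduced trace 0. In case (d) this puts
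$x$ in $Q$. In case (b), \eqref{square} puts $x$ in one of the $Q_j$, and it
cannot be the definite one. So $Q$ contains a square root of 1 other than
$\pm1$, and it is split.

The split case does occur. Let $L$ be an imaginary quadratic field or a definite
quaternion algebra over $\Q$. For an elliptic curve $X$, give
$V=L\otimes_{\Q}H^1(X,\Q)$ the product of the trace form and a polarization.
(The quaternionic family appears in \cite{DL}.) This is case (d) or (b),
respectively, with $B=L^{\op}\otimes M_2(\Q)$ and $C=M_2(\Q)$. Every member of the
family is the square, respectively the fourth power, of a Hodge structure of
dimension 2.
\end{remark}

\end{document}
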